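\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fibre}{(\mathfrak{g}_{n})_{c}}
\newcommand{\gen}{(\mathfrak{g}_{n})_{\Omega}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Generic Gelfand-Zeitlin fibres]{Generic Fibres of the Gelfand-Zeitlin
System on $\fgl(n)$ and $\fso(n)$: A Proof by Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
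Kostant and Wallach ([KW1]) for $\fgl(n)$, and Colarusso ([Col]) for
$\fso(n)$, proved that a generic fibre of the complex Gelfand-Zeitlin system
consists of strongly regular elements, is a single orbit of the
Gelfand-Zeitlin group $A$, and carries a simply transitive action of an
algebraic torus. We give a short proof of both theorems by linear algebra.
The orthogonal case is deduced from the general linear case by taking fixed
points of $x\mapsto -x^{\top}$. The deduction comes down to extracting a square
root in a torus and keeping track of the signs of the Pfaffians.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $\fg_n$ stands either for $\fgl(n)$, the complex $n\times n$
matrices, or for $\fso(n)$, the skew-symmetric ones, and $G_n$ is $GL(n)$ or
$SO(n)$ accordingly. The Gelfand-Zeitlin system on $\fg_n$ integrates to an
action of a vector group $A$. The generic orbits of $A$ were determined in
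[KW1, Theorems 3.23 and 3.28] for $\fgl(n)$ and in [Col, Theorem 3.2] for
$\fso(n)$. Our purpose is to give a simpler proof of this result. We use only
standard facts about matrices, and the references are there for attribution.

Section \ref{s:GZ} contains a lemma on conjugation and the construction of the
action of $A$. The main theorem is proved in section \ref{s:generic}: we treat
$\fgl(n)$ in \ref{s:gl}, pass to $\fso(n)$ in \ref{s:so}, and finish both cases
together in \ref{s:proof}. Section \ref{s:summary} compares the argument with
the earlier ones.

Here are the statements. For $x\in\fg_n$, the \emph{cutoff} $x_i\in\fg_i$ is the
upper left $i\times i$ block of $x$. The rank $r_i$ of $\fg_i$ is $i$ for
$\fgl(i)$ and $\lfloor i/2\rfloor$ for $\fso(i)$. Put $d=r_1+\dots+r_{n-1}$, so
that the regular adjoint orbits in $\fg_n$ have dimension $2d$. For
$1\le j\le r_i$, take the invariants
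\[
f_{i,j}(y)=\tr(y^{j})\ \text{ on }\fgl(i),\qquad
f_{i,j}(y)=\tr(y^{2j})\ \text{ on }\fso(i),
\]
with one exception: on $\fso(2l)$, the last invariant $f_{2l,l}$ is the Pfaffian
$\Pf$. We view $f_{i,j}$ as a function on $\fg_n$ through $x\mapsto x_i$, and
write $\xi_{i,j}$ for its Hamiltonian vector field (see (\ref{eq:xi})). The
functions $f_{i,j}$ with $1\le i\le n$ are the coordinates of the moment map
\[
\Phi:\fg_n\to\C^{r_1}\times\dots\times\C^{r_n},
\]
whose fibres we denote by $\fibre=\Phi^{-1}(c)$.

\begin{thm}[{[KW1], [Col]}]\label{thm:A}
The vector fields $\xi_{i,j}$, $1\le i\le n-1$, $1\le j\le r_i$, are complete
and their flows commute. The resulting holomorphic action of $A=\C^d$ on $\fg_n$
preserves the adjoint orbits and the fibres of $\Phi$.
\end{thm}

An element $x$ is \emph{strongly regular} if the differentials of all the
$f_{i,j}$, $1\le i\le n$, are linearly independent at $x$. An equivalent
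definition is $\dim A\cdot x=d$. We will check both conditions, so the
equivalence is not needed.

Write $\sigma(y)$ for the set of eigenvalues of a square matrix $y$. Let $\gen$
be the set of $x\in\fg_n$ such that every $x_i$ is regular semisimple in $\fg_i$
and $\sigma(x_{i-1})\cap\sigma(x_i)=\emptyset$ for $2\le i\le n$. Let $\Omega_n$
be the set of $c=(c_{i,j})$ for which there are regular semisimple elements
$h_i\in\fg_i$, $1\le i\le n$, with
\begin{equation}\label{eq:omega}
f_{i,j}(h_i)=c_{i,j}\ \text{ for all } i,j,\qquad
\sigma(h_{i-1})\cap\sigma(h_i)=\emptyset\ \text{ for } 2\le i\le n .
\end{equation}
The $h_i$ are not assumed to be the cutoffs of a single matrix. Taking
$h_i=x_i$ shows that $\Phi$ maps $\gen$ into $\Omega_n$.

\begin{thm}[{[KW1], [Col]}]\label{thm:main}
Let $c\in\Omega_n$.
\begin{enumerate}
\item[(a)] The fibre $\fibre$ is non-empty, and a torus $S\simeq(\C^\times)^d$
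acts on it algebraically, freely and transitively.
\item[(b)] The group $A$ acts on $\fibre$ through a surjective homomorphism
$A\to S$ with discrete kernel. Hence $\fibre$ is a single $A$-orbit, of
dimension $d$.
\item[(c)] Every element of $\fibre$ is strongly regular. Hence so is every
element of $\gen$.
\end{enumerate}
\end{thm}

The proof rests on the observation that a generic element of $\fso(n)$ is also
generic in $\fgl(n)$. A generic orthogonal fibre therefore lies in the fixed
point set of $x\mapsto -x^\top$ on a generic general linear fibre. The latter is
a principal homogeneous space for a torus, so the fixed points can be computed
inside the torus. To relate the torus to $A$, we note that on a generic fibre
the gradient of each $f_{i,j}$ is a constant multiple of a power of $x_i$. This
includes the Pfaffian, for which the exponent is $-1$.

Several ingredients come from earlier work. The torus action is the complex form
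of the one of Guillemin and Sternberg [GS]. For $\fgl(n)$ it appears in [KW1],
[KW2] and [SP]. Our induction for $\fgl(n)$ is the complex version of the one
that Alekseev and Meinrenken give for Hermitian matrices [AM, Proposition 2.1].
The closest precedent for the fixed point argument is [KW1, Theorem 3.32], which
says that the \emph{symmetric} matrices in a generic fibre form one orbit of the
$2$-torsion subgroup of the torus. To our knowledge, the orthogonal theorem has
not previously been derived from the general linear one.

\begin{rem}
Our definition of $\gen$ is the one in section 3 of [Col]. The introduction of
[Col] prints the range as $2\le i\le n-1$, but the condition at $i=n$ is needed,
since $A$ fixes the diagonal matrices in $\fgl(2)$. For $\fso(1)$, the spectrum
is that of the $1\times1$ zero matrix, namely $\{0\}$.
\end{rem}

\section{The Gelfand-Zeitlin Flows}\label{s:GZ}

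\subsection{Conjugation by a function of a cutoff}

We embed $\fg_i$ in $\fg_n$ by adding a zero block, and $G_i$ in $G_n$ by adding
an identity block. An \emph{equivariant map of level $i$} is a map $g:Y\to G_i$,
defined on a $G_i$-stable subset $Y\subset\fg_i$, such that
$g(\gamma y\gamma^{-1})=\gamma g(y)\gamma^{-1}$ for all $\gamma\in G_i$. Taking
$\gamma=\exp(\tau y)$ for $\tau\in\C$, we see that $g(y)$ commutes with $y$. For
$x\in\fg_n$ with $x_i\in Y$, put
\[
\widehat g(x)=\Ad(g(x_i))\,x .
\]

\begin{lem}\label{l:conj}
Let $g$ and $g'$ be equivariant maps of levels $i\le k$, defined at $x_i$ and
$x_k$ respectively. Then
\begin{equation}\label{eq:cut}
\widehat g(x)_m=\Ad(g(x_i))\,x_m\ \text{ for } m\ge i,\qquad
\widehat g(x)_m=x_m\ \text{ for } m\le i .
\end{equation}
In particular, $\widehat g$ preserves the $G_m$-conjugacy class of each cutoff
$x_m$. Moreover,
\begin{equation}\label{eq:comm}
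\widehat g\bigl(\widehat{g'}(x)\bigr)=\Ad\bigl(g(x_i)g'(x_k)\bigr)\,x
=\widehat{g'}\bigl(\widehat g(x)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The first formula in (\ref{eq:cut}) is block multiplication. Since $g(x_i)$
commutes with $x_i$, it gives $\widehat g(x)_i=x_i$, and the second formula
follows. By (\ref{eq:cut}), $\widehat{g'}$ does not change $x_i$, which gives
the first equality in (\ref{eq:comm}). For the second, let $\gamma=g(x_i)$. Then
$\widehat g(x)_k=\gamma x_k\gamma^{-1}$, so
\[
\widehat{g'}\bigl(\widehat g(x)\bigr)
=\Ad\bigl(\gamma g'(x_k)\gamma^{-1}\bigr)\Ad(\gamma)\,x
=\Ad\bigl(\gamma g'(x_k)\bigr)\,x. \qedhere
\]
\end{proof}

\subsection{The action of $A$}

Gradients are taken with respect to the trace form. Thus
$\nabla f_{i,j}(y)\in\fg_i$ is defined by
$\tr(\nabla f_{i,j}(y)\,y')=(df_{i,j})_y(y')$ for all $y'\in\fg_i$. As a function
on $\fg_n$, $f_{i,j}$ has gradient $\nabla f_{i,j}(x_i)\in\fg_i\subset\fg_n$ at
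$x$. The Lie-Poisson bracket is
$\{f,f'\}(x)=\tr(x\,[\nabla f(x),\nabla f'(x)])$, so the Hamiltonian vector
field $\xi_{i,j}=\{f_{i,j},\,\cdot\,\}$ is
\begin{equation}\label{eq:xi}
\xi_{i,j}(x)=[x,\nabla f_{i,j}(x_i)].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $f_{i,j}$ is $G_i$-invariant, $y\mapsto\exp(-\tau\nabla f_{i,j}(y))$ is an
equivariant map of level $i$ on all of $\fg_i$, for each $\tau\in\C$. By
(\ref{eq:comm}), the holomorphic transformations
\begin{equation}\label{eq:flow}
x\mapsto\Ad\bigl(\exp(-\tau\nabla f_{i,j}(x_i))\bigr)\,x
\end{equation}
form a one-parameter group for each $(i,j)$, and these groups commute. The
derivative of (\ref{eq:flow}) at $\tau=0$ is (\ref{eq:xi}), so (\ref{eq:flow})
is the flow of $\xi_{i,j}$. By Lemma \ref{l:conj} it preserves the conjugacy
class of every cutoff.
\end{proof}

\begin{rem}
Formula (\ref{eq:flow}) is the one in [Col, Theorem 2.4]. A general form of the
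identity (\ref{eq:comm}) is [AM, Lemma 3.1].
\end{rem}

\section{The Orbits of $A$ on Generic Matrices}\label{s:generic}

Fix $c\in\Omega_n$ and elements $h_i$ as in (\ref{eq:omega}). Put
$p_i(z)=\det(z-h_i)$ and $\sigma_i=\sigma(h_i)$. For both families of Lie
algebras,
\begin{equation}\label{eq:simple}
\text{$\sigma_i$ has exactly $i$ elements, and }
\sigma_{i-1}\cap\sigma_i=\emptyset .
\end{equation}
For $\fgl(n)$ this restates the hypothesis. For $\fso(n)$, the eigenvalues of
$h_i$ are $\pm a_1,\dots,\pm a_{r_i}$, together with $0$ if $i$ is odd.
Regularity says that $a_j\ne\pm a_k$ for $j\ne k$, and for odd $i$ also that
$a_j\ne0$. For even $i$ we have $a_j\neq0$ because $0\in\sigma_{i-1}$. This
proves (\ref{eq:simple}). It also shows that in the orthogonal case
$\sigma_i=-\sigma_i$, and $0\in\sigma_i$ exactly when $i$ is odd.

In both cases, we consider the following subvariety of $\fgl(n)$:
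\[
X=\{x\in\fgl(n)\mid \det(z-x_i)=p_i(z)\text{ for }1\le i\le n\}.
\]
By Newton's identities and the relation $\Pf^2=\det$, the numbers $f_{i,j}(y)$
determine the characteristic polynomial of $y\in\fg_i$. Conversely, the
characteristic polynomial determines the traces of all powers of $y$. Hence
$\fgl(n)_c=X$ in the general linear case, while in the orthogonal case
\begin{equation}\label{eq:sofibre}
\fso(n)_c=\{x\in X\cap\fso(n)\mid
\Pf(x_{2k})=\Pf(h_{2k})\text{ for }1\le k\le n/2\}.
\end{equation}

\subsection{The general linear fibre}\label{s:gl}

Suppose $y\in\fgl(i)$ has spectrum $\sigma_i$, so that $y$ is diagonalizable.
For a function $\varphi:\sigma_i\to\C$, let $\varphi(y)$ be the matrix that acts
by $\varphi(\lambda)$ on the $\lambda$-eigenspace of $y$. Explicitly,
\begin{equation}\label{eq:lagrange}
\varphi(y)=\sum_{\lambda\in\sigma_i}\varphi(\lambda)
\prod_{\mu\in\sigma_i\setminus\{\lambda\}}\frac{y-\mu}{\lambda-\mu}.
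\end{equation}
Let $T_i\simeq(\C^\times)^i$ be the group of functions $\sigma_i\to\C^\times$,
and let $T=T_1\times\dots\times T_{n-1}$. For $t_i\in T_i$ and $x\in X$, define
\[
t_i\cdot x=\Ad(t_i(x_i))\,x .
\]
The map $y\mapsto t_i(y)$ is $GL(i)$-equivariant, and
$(t_it_i')(y)=t_i(y)t_i'(y)$. By Lemma \ref{l:conj} for $\fgl(n)$, we obtain
commuting actions of the groups $T_i$ on $X$, that is, an action of $T$. It is
algebraic by (\ref{eq:lagrange}).

By a \emph{torsor} for a group we mean a non-empty set on which the group acts
freely and transitively.

\begin{prop}\label{p:gl}
$X$ is a $T$-torsor.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$, $X$ is a point and $T$ is trivial. For
$n>1$, let $X'$ and $T'$ be the variety and the torus attached to
$p_1,\dots,p_{n-1}$, so that $T=T'\times T_{n-1}$. By (\ref{eq:cut}), the map
$\pi:X\to X'$, $x\mapsto x_{n-1}$, is $T'$-equivariant and $T_{n-1}$-invariant.
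As $X'$ is a $T'$-torsor, it suffices to show that $\pi^{-1}(y)$ is a
$T_{n-1}$-torsor for each $y\in X'$.

Take a basis of $\C^{n-1}$ consisting of eigenvectors of $y$, indexed by
$\lambda\in\sigma_{n-1}$, and append the last standard basis vector of $\C^n$.
In this basis, the matrices with cutoff $y$ are
\[
x=\begin{bmatrix}\diag(\lambda)&u\\ v&w\end{bmatrix},
\]
where the column $u=(u_\lambda)$, the row $v=(v_\lambda)$ and the scalar $w$ are
arbitrary. Expanding the determinant along the last row and column, and
expanding $p_n/p_{n-1}$ in partial fractions, we get
\[
\frac{\det(z-x)}{p_{n-1}(z)}=z-w-\sum_\lambda\frac{u_\lambda v_\lambda}{z-\lambda},
\qquad
\frac{p_n(z)}{p_{n-1}(z)}=z-w_0-\sum_\lambda\frac{\rho_\lambda}{z-\lambda},
\]
for some constants $w_0$ and $\rho_\lambda$. Each $\rho_\lambda$ is non-zero,
since $p_n(\lambda)\ne0$ by (\ref{eq:simple}). Thus $\pi^{-1}(y)$ is given by
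the equations $w=w_0$ and $u_\lambda v_\lambda=\rho_\lambda$, and $x\mapsto u$
is a bijection from $\pi^{-1}(y)$ onto $(\C^\times)^{n-1}$. An element
$t\in T_{n-1}$ multiplies $u_\lambda$ by $t(\lambda)$, so $\pi^{-1}(y)$ is a
$T_{n-1}$-torsor.
\end{proof}

This proves Theorem \ref{thm:main}(a) for $\fgl(n)$, with $S=T$.

\begin{rem}
The bordered determinant is classical. It is used for the same purpose in [AM],
[SP] and [Col, section 3.1].
\end{rem}

\subsection{The orthogonal fibre as a set of fixed points}\label{s:so}

In this subsection $\fg_n=\fso(n)$. Since $\sigma_i=-\sigma_i$, the involution
$\theta(x)=-x^\top$ preserves $X$, and its fixed point set in $X$ is
$X\cap\fso(n)$. For $t\in T$, define $t^*\in T$ by
$t_i^*(\lambda)=t_i(-\lambda)$. Let
\[
U=\{t\in T\mid t\,t^*=1\},\qquad
S=\{t\in U\mid t_i(0)=1\text{ for all odd }i\}.
\]
An element of $U$ is specified by an arbitrary non-zero value at one point of
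each pair $\{\lambda,-\lambda\}\subset\sigma_i\setminus\{0\}$, together with a
sign $t_i(0)=\pm1$ for each odd $i$. There are $r_i$ such pairs in $\sigma_i$,
so $S\simeq(\C^\times)^d$.

\begin{prop}\label{p:so}
$X\cap\fso(n)$ is a $U$-torsor, and $\fso(n)_c$ is an $S$-torsor.
\end{prop}

\begin{proof}
For $x\in X$, formula (\ref{eq:lagrange}) gives
\begin{equation}\label{eq:transpose}
t_i(x_i)^\top=t_i(x_i^\top)=t_i^*(\theta(x)_i).
\end{equation}
Also $\theta(\Ad(g)x)=\Ad\bigl((g^\top)^{-1}\bigr)\theta(x)$ for $g\in GL(n)$.
Applying these two identities to one factor $t_i$ at a time, we obtain
\begin{equation}\label{eq:theta}
\theta(t\cdot x)=(t^*)^{-1}\cdot\theta(x)\qquad(t\in T,\ x\in X).
\end{equation}

By Proposition \ref{p:gl}, we may pick $x\in X$ and write $\theta(x)=q\cdot x$
with $q\in T$. Applying $\theta$ again gives $x=(q^*)^{-1}q\cdot x$. As the
action is free, $q^*=q$, that is, each $q_i$ is an even function. Choosing the
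same square root at $\lambda$ and at $-\lambda$, we find $s\in T$ with $s^2=q$
and $s^*=s$. Then
\[
\theta(s\cdot x)=s^{-1}q\cdot x=s\cdot x ,
\]
so $x^0=s\cdot x$ is skew-symmetric. By (\ref{eq:theta}) and freeness,
$t\cdot x^0$ is skew-symmetric if and only if $(t^*)^{-1}=t$. This proves the
first assertion.

It remains to impose the Pfaffian conditions in (\ref{eq:sofibre}). Let
$m=\lfloor n/2\rfloor$. For $x\in X\cap\fso(n)$ and $1\le k\le m$, both
$\Pf(x_{2k})$ and $\Pf(h_{2k})$ are square roots of $p_{2k}(0)\ne0$. We
therefore have a map
\[
\epsilon:X\cap\fso(n)\to\{\pm1\}^m,\qquad
\epsilon_k(x)=\Pf(x_{2k})/\Pf(h_{2k}),
\]
and $\fso(n)_c=\epsilon^{-1}(1,\dots,1)$. For $t\in U$, the matrix $t_i(x_i)$ is
orthogonal by (\ref{eq:transpose}). Its determinant
$\prod_\lambda t_i(\lambda)$ is $t_i(0)$ for odd $i$ and $1$ for even $i$. From
(\ref{eq:cut}) and the rule $\Pf(gyg^\top)=\det(g)\Pf(y)$, again applied to one
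factor at a time, we get
\[
\epsilon(t\cdot x)=\chi(t)\,\epsilon(x),\qquad\text{where }\
\chi_k(t)=t_1(0)\,t_3(0)\cdots t_{2k-1}(0).
\]
The odd integers $i\le n-1$ are $1,3,\dots,2m-1$, and the corresponding signs
$t_i(0)$ can be chosen independently. So the homomorphism
$\chi:U\to\{\pm1\}^m$ is surjective with kernel $S$. Hence every fibre of
$\epsilon$ is an $S$-torsor.
\end{proof}

This proves Theorem \ref{thm:main}(a) for $\fso(n)$.

\begin{exam}
Let $n=3$, $p_1=z$, $p_2=z^2+a^2$ and $p_3=z(z^2+b^2)$, with $ab(a^2-b^2)\ne0$.
Here $T\simeq(\C^\times)^3$ and $U\simeq\{\pm1\}\times\C^\times$. In terms of
matrix entries, $X\cap\fso(3)$ is the pair of conics
\[
x_{12}=\pm a,\qquad x_{13}^2+x_{23}^2=b^2-a^2 .
\]
Each is a copy of $\C^\times$, and the value of $\Pf(x_2)=x_{12}$ selects one of
them.
\end{exam}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{s:proof}

We now treat the two families together. For $1\le i\le n$, let $\fs_i$ be the
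space of all functions $\sigma_i\to\C$ if $\fg_n=\fgl(n)$, and the space of odd
functions if $\fg_n=\fso(n)$. In either case $\dim\fs_i=r_i$, and the pointwise
exponential
\begin{equation}\label{eq:exp}
\exp:\fs_1\oplus\dots\oplus\fs_{n-1}\to S
\end{equation}
is, in the coordinates given by the values of the functions, the usual map
$\C^d\to(\C^\times)^d$. It is thus surjective with discrete kernel.

\begin{lem}\label{l:grad}
For each $i\le n$, there is a basis $\varphi_{i,1},\dots,\varphi_{i,r_i}$ of
$\fs_i$ such that $\nabla f_{i,j}(x_i)=\varphi_{i,j}(x_i)$ for all $x\in\fibre$.
\end{lem}

\begin{proof}
The gradient of $\tr(y^k)$ on $\fgl(i)$ is $ky^{k-1}$. The same holds on
$\fso(i)$ for even $k$, because $y^{k-1}$ is then skew-symmetric. If
$y\in\fso(2l)$ is invertible, then $y^{-1}$ is skew-symmetric, and
differentiating $\Pf^2=\det$ gives
\[
\nabla\Pf(y)=\tfrac12\Pf(y)\,y^{-1}.
\]
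On $\fso(n)_c$, the factor $\Pf(x_{2l})$ is a non-zero constant. So we may take
the $\varphi_{i,j}$ to be non-zero constant multiples of the functions
\[
\begin{array}{ll}
1,\ \lambda,\ \dots,\ \lambda^{i-1}&\text{ if }\fg_i=\fgl(i),\\
\lambda,\ \lambda^3,\ \dots,\ \lambda^{2l-1}&\text{ if }\fg_i=\fso(2l+1),\\
\lambda,\ \lambda^3,\ \dots,\ \lambda^{2l-3},\ \lambda^{-1}&\text{ if }\fg_i=\fso(2l).
\end{array}
\]
Each list consists of $r_i$ elements of $\fs_i$. A non-trivial linear
combination of them, multiplied by $\lambda$ in the last case, is a non-zero
polynomial of degree less than $i$. It cannot vanish at all $i$ points of
$\sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By (\ref{eq:flow}) and Lemma \ref{l:grad}, the time $\tau$ flow of $\xi_{i,j}$
acts on $\fibre$ as the element $\exp(-\tau\varphi_{i,j})$ of $S$. Hence $A$
acts through the linear isomorphism
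\[
A\to\fs_1\oplus\dots\oplus\fs_{n-1},\qquad
(\tau_{i,j})\mapsto\Bigl(-\sum_j\tau_{i,j}\varphi_{i,j}\Bigr)_{1\le i\le n-1},
\]
followed by the map (\ref{eq:exp}). Together with (a), this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $x\in\fibre$. By Lemma \ref{l:grad}, a non-trivial linear relation among the
differentials $(df_{i,j})_x$ would give functions $\psi_i\in\fs_i$, not all
zero, with
\[
\psi_1(x_1)+\dots+\psi_n(x_n)=0\quad\text{in }\fg_n .
\]
Let $i$ be the largest index with $\psi_i\ne0$. Choose $\lambda\in\sigma_i$ with
$\psi_i(\lambda)\ne0$, and let $v\in\C^i$ be an eigenvector of $x_i$ for
$\lambda$. Then
\[
\psi_i(\lambda)\,v=\psi_i(x_i)\,v=-\sum_{k<i}\psi_k(x_k)\,v
\]
has last coordinate zero. Thus $i>1$ and $v\in\C^{i-1}$. The first $i-1$
coordinates of the equation $x_iv=\lambda v$ now read $x_{i-1}v=\lambda v$. This
contradicts $\sigma_{i-1}\cap\sigma_i=\emptyset$.
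\end{proof}

The proof of Theorem \ref{thm:main} is complete. As in [Col], integrability
follows at once.

\begin{cor}
The functions $f_{i,j}$, $1\le i\le n$, are algebraically independent. Those
with $i\le n-1$ form a completely integrable system on the adjoint orbit of any
$x\in\gen$.
\end{cor}

\begin{proof}
Since $\Omega_n\ne\emptyset$, parts (a) and (c) supply a point at which the
differentials are independent. The functions Poisson commute because $A$
preserves $\Phi$. The adjoint orbit of $x\in\gen$ is an irreducible symplectic
leaf of dimension $2d$. By (b), the $d$ vector fields $\xi_{i,j}$ are independent
at $x$, and hence on a dense open subset of this leaf.
\end{proof}

\section{Comparison with Earlier Proofs}\label{s:summary}

The proof for $\fso(n)$ in [Col] solves a bordering problem in type $D$ and
another in type $B$. It then chooses fundamental domains for the Weyl groups and
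conjugating matrices that depend regularly on the solutions, and uses these to
build a parametrization of the fibre and its inverse. Strong regularity comes
from a tangent space computation. Transitivity of $A$ comes from the theorem that
the irreducible components of the strongly regular part of a fibre are
$A$-orbits. That theorem depends in turn on Kostant's differential criterion for
regularity, on the connectedness of centralizers of regular elements, and on a
constructibility argument.

None of these steps is needed above. The only bordering problem solved is the one
for $\fgl(n)$, and Proposition \ref{p:so} replaces both orthogonal computations.
The torus action is defined by (\ref{eq:lagrange}) without any choices, so no
parametrization has to be constructed. Transitivity of $A$ reduces to the
surjectivity of $\exp:\C\to\C^\times$.

Later work covers more fibres than Theorem \ref{thm:main} does. For $\fgl(n)$,
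all strongly regular $A$-orbits are described in [Col1]. For $\fso(n)$, Colarusso
and Evens ([CE1], [CE2]) treat a larger set $\fso(n)_\Theta$, in which the
cutoffs need not be semisimple and the forced zero eigenvalue in type $B$ is not
counted. They prove strong regularity on this set and obtain a free action of an
abelian algebraic group on its fibres. In [CE2], non-emptiness of the fibres and
strong regularity rest on results of Knop and Panyushev on spherical pairs. For a
single step $\fg_{n-1}\subset\fg_n$, Nelson and Venkatesh [NV] study
disjointness of spectra as a stability condition in geometric invariant theory.
We do not reprove these more general results. The fixed point argument applies to
the fibres of Theorem \ref{thm:main} because, by (\ref{eq:simple}), they lie
inside generic fibres for $\fgl(n)$.

\end{document}
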